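# Optimal Lieb-Robinson bounds for spin-boson lattices with power-law couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the light cone of spins that interact through a stable lattice of free bosons whose couplings decay as $1/r^\eta$ in $D$ dimensions. For $\eta>2D$, a signal needs a time of order $r^{\min\{1,(\eta-2D)/3\}}$ to cross a distance $r$, with a logarithmic gap only at $\eta=2D+3$. The bound holds for every state of the bosons and replaces the logarithmic cone known so far. An explicit protocol attains both the cone and the tail outside it, up to constants. For a chain of trapped ions, the signalling time is at least of order $r^{1/3}$.

---

Ion crystals, cavity arrays and superconducting circuits realize many-body systems in which spins communicate only through a bosonic field. The speed of this communication is constrained by *Lieb-Robinson bounds* (LRBs) [1], which limit the commutator $[O_X(t),O_Y]$ of observables in distant regions and so define an approximate light cone. Jünemann *et al.* [2] proved such a bound for spins coupled locally to a harmonic lattice. When the oscillator couplings follow a power law $1/r^\eta$, as in ion crystals, that bound grows exponentially in time. It only excludes signalling in times shorter than order $\log r$.

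For direct spin-spin interactions, the analogous logarithmic cone [3] has been superseded. The cone is algebraic for $\eta>2D$ [4] and linear for $\eta>2D+1$ [5,6]. In between it is $t\gtrsim r^{\eta-2D-o(1)}$ [7], which matches the protocol of Ref. [8]. These results require bounded interactions. Recent bounds for bosons concern other settings. Reference [9] treats long-range Bose-Hubbard-type models with initial states of controlled density. Reference [10] bounds expectation values for Gaussian baths that are independent or have a finite propagation speed. To our knowledge, the logarithmic cone of Ref. [2] has remained the best one for long-range spin-boson lattices.

In this work we find the optimal cone for these models when $\eta>2D$ and the free bosons are dynamically stable. It differs from the spin result: the exponent is $(\eta-2D)/3$, and the cone becomes linear only above $\eta=2D+3$. We also show that without stability the logarithmic cone cannot be improved for any $\eta$. Complete proofs are in the Supplemental Material (SM).

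*The model.–* Each site of a finite set $\Lambda\subset\mathbb Z^D$ carries a finite-dimensional spin and an oscillator $\mathbf R_i=(x_i,p_i)^T$. Distances $d_{ij}$ are taken in the maximum norm. The Hamiltonian is that of Ref. [2],

$$H(t)=\frac12\sum_{i,j}\mathbf R_i^TQ_{ij}(t)\mathbf R_j+\sum_i h_i(t)+\sum_i\big[x_iG_i^x(t)+p_iG_i^p(t)\big].\tag{1}$$

Here $Q$ is real and symmetric, and $h_i,G_i^x,G_i^p$ are Hermitian operators on spin $i$. All are piecewise continuous in time. We assume

$$\|Q_{ij}\|\le\kappa(1+d_{ij})^{-\eta}\quad(i\ne j),\qquad \|G_i^{x}\|,\|G_i^{p}\|\le g,\tag{2}$$

and we do not restrict the size of $h_i$.

Let $W$ be the propagator of the free bosons, $\mathbf R(t)=W(t,t')\mathbf R(t')$. The bosons are *stable* if its spectral norm obeys

$$\|W(t,t')\|\le M\qquad(t\ge t').\tag{3}$$

This holds with $M=1$ if the first term of Eq. (1) conserves the boson number. It also holds with $M=\sqrt{\omega_+/\omega_-}$ if $Q$ is static with spectrum in $[\omega_-,\omega_+]\subset(0,\infty)$, because then $W^TQW=Q$.

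*Spin-boson LRB.–* For $\eta>2D$ define a rate, an exponent and a radius,

$$\lambda=(g^2\kappa)^{1/3},\qquad z=\min\Big\{1,\frac{\eta-2D}{3}\Big\},\qquad \rho(t)=1+\kappa t+(\lambda t)^{1/z}.\tag{4}$$

If $\eta=2D+3$, multiply the last term of $\rho$ by $\log^{4D+6}(\mathrm e+\lambda t)$. Let $X_t$ be the set of points of $\mathbb Z^D$ within distance $\rho(t)$ of $X$.

**Theorem 1.** *Assume Eqs. (2) and (3) with $\eta>2D$. There are constants $c,C$, depending only on $D,\eta,M$, such that any spin operators $O_X,O_Y$ on regions at distance $d_{XY}\ge c\rho(t)$ satisfy*

$$\|[O_X(t),O_Y]\|\le C\|O_X\|\|O_Y\|\,(\lambda t)^3\sum_{i\in X_t}\sum_{j\in Y_t}d_{ij}^{-\eta}.\tag{5}$$

The norm is the operator norm on spins and bosons together, so no assumption on temperature or boson number is needed. For unit-norm operators on two sites at distance $r\ge c\rho(t)$, Eq. (5) gives

$$\|[O_j(t),O_k]\|\le C\,\frac{(\lambda t)^3\rho(t)^{2D}}{r^\eta}\le C\Big(\frac{\rho(t)}{r}\Big)^{\eta}.\tag{6}$$

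This keeps the $r^{-\eta}$ decay of Ref. [2] and makes the growth in time polynomial. For $\eta>2D+3$ the cone is strictly linear, with a velocity of order $\kappa+(g^2\kappa)^{1/3}$.

The exponent has an intuitive origin. A force displaces an oscillator by $gt$, so two spins at distance $r$ can acquire a phase $(gt)^2\kappa t/r^\eta$. Encoding each spin in a block of side $r$ multiplies this by $r^{2D}$. The phase reaches order one when $\lambda t\sim r^{(\eta-2D)/3}$.

*The proof.–* The bosons are unbounded and store the history of the spins, so the methods of Refs. [4–7] do not apply directly. We use instead the Feynman-Vernon influence phase [11], which has one factor for each pair of spacetime points. A pair is called a link if it is faster than a reference velocity.

Suppose that the factors of some links are deleted, and that the remaining pairs do not connect $Y$ to $X$. Then the commutator vanishes identically. By inclusion-exclusion, the true commutator is bounded by a weighted sum of the coefficients of any polynomial that equals one on all connecting configurations. We build such a polynomial from a hierarchy of good and bad spacetime boxes (SM, Sec. I).

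Path expansions [12] and stochastic models [13] have been used before to study operator growth. The box hierarchy is adapted from percolation theory [14], and the final summation is a standard tree estimate [15].

*Bosonic LRB.–* Free particles have a linear cone for $\eta>D+1$ [16]. We need a version that is averaged over blocks and has a sharp prefactor. For cubes $b,b'$ of a regular tiling, let $|b-b'|$ be the distance between their integer labels, and put $F(b,b')=(1+|b-b'|)^{-\eta}$. In Sec. II of the SM we prove that, for cubes of side $L=2^l$,

$$\sum_{\substack{i\in b,\ j\in b'\\ d_{ij}\ge L}}\|W_{ij}(t,t')\|\le C\kappa(t-t')L^{2D-\eta}F(b,b'),\qquad 0\le t-t'\le\frac{L}{32v_0},\tag{7}$$

where $v_0=2M\kappa\sum_{x\in\mathbb Z^D}|x|(1+|x|)^{-\eta}$. Stability enters the proof of Theorem 1 through this estimate.

*Trapped-ion implementation.–* The transverse phonons of an ion chain have [2]

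$$Q_{ij}=\mathrm{diag}\{\omega_{\rm t}\delta_{ij}+\mathbb V_{ij}/m\omega_{\rm t},\ \omega_{\rm t}\delta_{ij}\}.$$

Here $0\le\mathbb V_{ij}/m\omega_{\rm t}\le\beta\omega_{\rm t}d_{ij}^{-3}$ for $i\neq j$, $\mathbb V_{ii}=-\sum_{j\ne i}\mathbb V_{ij}$, and $\beta$ is the stiffness parameter. Equation (2) therefore holds with $\eta=3$ and $\kappa=8\beta\omega_{\rm t}$.

By Gershgorin's theorem, the spectrum of $Q$ lies in $[(1-4\zeta(3)\beta)\omega_{\rm t},\omega_{\rm t}]$. The chain is thus stable for $\beta\le0.2$, and the value $\beta\approx0.09$ quoted in Ref. [2] gives $M<1.4$. For arbitrary spin-dependent forces of strength at most $g$,

$$\|[\sigma^x_j(t),\sigma^x_k]\|\le C\Big(\frac{1+\kappa t+g^2\kappa t^3}{r}\Big)^3,\tag{8}$$

and likewise for the other Pauli operators. Signalling over a large distance $r$ takes a time at least of order $(r/g^2\kappa)^{1/3}$.

*Pulsed regime.–* Alternating forces with boson hopping saturates the bound.

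**Theorem 2.** *Let $\eta>2D$ and $g\ge\kappa$. There is $c'>0$, depending only on $D$ and $\eta$, with the following property. For any $t>0$ and any sites $j\neq k$ at distance $r$, there is a Hamiltonian (1) on a finite lattice of qubits that obeys Eqs. (2) and (3) with $M=1$ and has*

$$\|[\sigma_j^x(t),\sigma_k^x]\|\ge c'\min\Big\{1,\ \frac{(\lambda t)^3[1+(\lambda t)^{1/z}]^{2D}}{r^\eta}\Big\}.\tag{9}$$

*If $r<c'(\lambda t)^{1/z}$, the norm can be made equal to $2$.*

For $g\geq\kappa$ and $\eta\ne2D+3$, Eqs. (6) and (9) agree up to constants in all of $t,r,g,\kappa$. For $g<\kappa$ one may lower the hopping to $g$, so the dependence on $t$ and $r$ is still optimal. The protocol (SM, Sec. III) inserts a geometric phase gate [17] into the GHZ recursion of Tran *et al.* [8]. Displacements that grow in time were also used to accelerate transport in Ref. [10].

A Hamiltonian that obeys Eq. (2) also obeys it with any smaller exponent. Letting $\eta\downarrow2D$ in Theorem 2 therefore shows that no algebraic cone exists for $\eta\le2D$.

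*Unstable regime.–* Parametric amplification enhances boson-mediated interactions [18], and the hypotheses of Ref. [2] allow it. In Sec. III of the SM we use it to signal in time $O(\log r)$ for every $\eta>D$. An assumption such as Eq. (3) is thus necessary for any algebraic cone.

*Perturbative regime.–* Far-detuned forces give an effective spin chain with dipolar couplings, whose signalling time is at least $r^{1-o(1)}$ [7]. A spin-boson chain with the same decay can signal in time $O(r^{1/3})$. Reference [2] observed that the non-perturbative regime can be faster. For tunable couplings, the two regimes in fact have different light-cone exponents.

*Conclusions.–* We have found the light cone of stable spin-boson lattices, and the tail outside it, up to constants for all $\eta>2D$ with $\eta\neq2D+3$. A logarithmic gap remains at $\eta=2D+3$. We have not found the exact cone for $\eta\le2D$, which includes planar ion crystals. Our protocol switches the boson couplings, and we do not claim that a fixed Coulomb crystal attains Eq. (8). The constants are not optimized, so the improvement concerns large distances.

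---

# Supplemental material

Constants $C$ depend only on $D,\eta,M$ and may change from line to line. Since $\eta>D$, the function $F$ is summable and obeys the convolution inequality

$$\sum_{b''}F(b,b'')F(b'',b')\le CF(b,b').\tag{S1}$$

## I. Extended proof of the spin-boson bound

### A. Statement of the problem

Let $\|O_X\|=\|O_Y\|=1$, $X\cap Y=\emptyset$ and $t>0$. We work in the interaction picture of the free bosons, with fields $\boldsymbol\xi(t')=W(t',0)\mathbf R$.

Divide $[0,t]$ into steps of length $\delta$. For each step, site $i$ and quadrature $a\in\{x,p\}$, introduce a *gate*

$$u_n\,\mathrm e^{-\mathrm iG_n\xi_n},\qquad G_n=\delta\,G_i^a(t_n),\quad \xi_n=\xi_i^a(t_n),\quad u_n=\mathrm e^{-\mathrm i\delta h_i(t_n)/2}.$$

Gates are numbered in the order in which they act. Gate $n$ has a position $i_n$ and a time $t_n\in[0,t)$.

The product $U$ of all gates converges strongly to the propagator as $\delta\to0$. Indeed, on a vector with finitely many bosons, the Dyson term of order $q$ converges as a Riemann sum and is $O(\mathrm{const}^q/\sqrt{q!})$ uniformly in $\delta$. The operator norm is lower semicontinuous under strong limits. It therefore suffices to bound $[U^\dagger O_XU,O_Y]$ for small $\delta$.

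The field commutators are numbers. For $m>n$,

$$[\xi_m,\xi_n]=\mathrm i\chi_{mn},\qquad|\chi_{mn}|\le\|W_{i_mi_n}(t_m,t_n)\|\le M.$$

Fix a velocity $v>0$, to be chosen in Sec. I C. We use the following terms.

- A pair of gates $n<m$ is *slow* if $d_{i_ni_m}\le v(t_m-t_n)$. In particular, all pairs on the same site are slow.
- Any other pair is a *link* $e$. It has length $d_{i_ni_m}$, ends at $m$, and has weight $w_e=4g^2\delta^2|\chi_{mn}|$.
- A *configuration* $\mathcal S$ is a set of links, which are called *open*.
- A *chain* is an increasing sequence of gates in which each consecutive pair is slow or is an open link.
- A configuration *connects* if a chain leads from a gate in $Y$ to a gate in $X$.

Every function of configurations has a unique expansion $\phi(\mathcal S)=\sum_{\Gamma\subset\mathcal S}\hat\phi(\Gamma)$. Define

$$\|\phi\|_w=\sum_\Gamma|\hat\phi(\Gamma)|\prod_{e\in\Gamma}w_e .$$

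This norm is subadditive. It is multiplicative for functions that depend on disjoint sets of links.

### B. Inclusion-exclusion for the commutator

**Lemma 1.** *Let $2g^2\delta^2M\le1$. If $\phi=1$ on every connecting configuration, then $\|[U^\dagger O_XU,O_Y]\|\le2\|\phi\|_w$.*

*Proof.* Insert the spectral decompositions $G_n=\sum_{s_n}s_n\Pi_n(s_n)$. Then $U=\sum_sP(s)\otimes E(s)$, where $P(s)$ and $E(s)$ are the ordered products of $u_n\Pi_n(s_n)$ and of $\mathrm e^{-\mathrm is_n\xi_n}$. The Weyl relations give $U^\dagger O_XU=\sum_{s,s'}\mathcal T(s,s')$, with

$$\mathcal T(s,s')=P(s')^\dagger O_XP(s)\otimes \mathrm e^{-\mathrm i\sum_n(s_n-s_n')\xi_n}\prod_{m>n}\mathrm e^{-\mathrm i\theta_{mn}},\tag{S2}$$

$$\theta_{mn}=\tfrac12\chi_{mn}(s_m-s_m')(s_n+s_n').$$

For a link $e$ put $\gamma_e=\mathrm e^{\mathrm i\theta_e}$. The operator

$$O_{\mathcal S}=\sum_{s,s'}\mathcal T(s,s')\prod_{e\notin\mathcal S}\gamma_e$$

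retains in Eq. (S2) only the phases of slow pairs and open links.

*(i) If $\mathcal S$ does not connect, then $[O_{\mathcal S},O_Y]=0$.* Call a gate relevant if a chain, possibly consisting of that gate alone, leads from it to a gate in $X$. Let $n$ be the last irrelevant gate. Its site is not in $X$. No later gate acts on its site, since that gate would be relevant and would form a slow pair with $n$.

Hence $u_n\Pi_n(s_n)$ commutes with $O_X$ and with all later factors. It meets its adjoint and gives $\delta_{s_ns_n'}\Pi_n(s_n)$. For $s_n=s_n'$, the field $\xi_n$ and the phases $\theta_{nl}$ with $l<n$ drop out. No phase $\theta_{mn}$ with $m>n$ is retained, because it would make $n$ relevant. The sum over $s_n$ thus gives the identity, and gate $n$ is deleted.

Repeating this step deletes all irrelevant gates. These include all gates in $Y$, which proves (i).

*(ii) Resummation.* Define

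$$\hat O_{\mathcal S}=\sum_{s,s'}\mathcal T(s,s')\prod_{e\in\mathcal S}(1-\gamma_e)\prod_{e\notin\mathcal S}\gamma_e .$$

These operators sum to $U^\dagger O_XU$. Each is a linear combination of the $O_{\mathcal S'}$ with $\mathcal S'\subset\mathcal S$. By (i), it commutes with $O_Y$ unless $\mathcal S$ connects. We may therefore insert $\phi$:

$$[U^\dagger O_XU,O_Y]=\sum_{\mathcal S}\phi(\mathcal S)[\hat O_{\mathcal S},O_Y]=\sum_\Gamma\hat\phi(\Gamma)\Big[\sum_{s,s'}\mathcal T(s,s')\prod_{e\in\Gamma}(1-\gamma_e),\ O_Y\Big].\tag{S3}$$

*(iii) Norms.* Expand $\prod_{e\in\Gamma}(1-\gamma_e)$ as a power series in $s$ and $s'$. Under the sum, a factor $s_n$ or $s_n'$ inserts $G_n$ into $U$ or $U^\dagger$. A monomial of degree $q$ thus gives an operator of norm at most $(g\delta)^q$. The first entry of the last commutator in Eq. (S3) consequently has norm at most

$$\prod_{e\in\Gamma}\big(\mathrm e^{2g^2\delta^2|\chi_e|}-1\big)\le\prod_{e\in\Gamma}w_e.\qquad\square$$

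### C. Good and bad boxes

*Scales.* Let $c_0\ge2$ be a large constant, and choose the integer $N$ with $c_0\rho(t)\le2^N<2c_0\rho(t)$. Put $c_*=3\cdot9^D+2$ and fix an integer $a$ with $2^a\ge8c_*$. Starting from $l_0=0$, define

$$\mu_k=1+\min\{l_k,(N-l_k)_+\},\qquad l_{k+1}=l_k+a+\lceil2\log_2\mu_k\rceil,$$

up to the first index $k_*$ with $l_{k_*}\ge N$. Set

$$L_k=2^{l_k},\qquad K_k=L_k/L_{k-1},\qquad L_*=L_{k_*},\qquad v=L_*/t.$$

The $l_k$ are distinct integers, so $\sum_k\mu_{k-1}^{-2}\le\pi^2/3<4$. Also $|\mu_k-\mu_{k-1}|\le l_k-l_{k-1}\le\mu_{k-1}/2+C$, which implies $\mu_{k-1}\le C\mu_k$. Hence

$$\sum_k\frac{c_*}{K_k}\le\frac12,\qquad K_k,K_{k+1}\le C\mu_k^2,\qquad c_0\rho\le L_*\le Cc_0\rho,\tag{S4}$$

where the last bound uses $\mu_{k_*}=1$. We take $c_0$ large enough that $v\ge c_0\kappa\ge64v_0$, and $\delta$ small enough that $v\delta\le1$.

*Boxes.* Place gate $n$ at $(i_n,vt_n)\in\mathbb Z^D\times[0,L_*)$. Tile this set by nested spacetime cubes of side $L_k$, called $k$-boxes. A link has *level* $k$ if its length lies in $[L_{k-1},L_k)$. It is *long* if its length is at least $L_*$.

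All $0$-boxes are good. A $k$-box is *bad* if an open link of level $k$ ends in it, or if it contains at least two bad $(k-1)$-boxes. Otherwise it is good. Its status depends only on the links of level at most $k$ that end in it.

**Lemma 2.** *Suppose that every link of a chain has level at most $k$ and ends in a good $k$-box. If the chain has rescaled duration $\Delta$, its displacement is at most $\nu_k\Delta+L_k$, where $\nu_k=1+\sum_{j\le k}c_*/K_j\le3/2$.*

*Proof.* For $k=0$ all steps are slow, and the claim is clear. Assume it for $k-1$. No open link of level $k$ ends in a good $k$-box, so all links of the chain are shorter than $L_{k-1}$.

First consider a chain within one time layer of $k$-boxes. Then $\Delta<L_k$, and every step has length at most $L_k$.

Suppose that the chain stays within $4L_k$ of its starting point. It meets at most $9^D$ $k$-boxes, so its links end in at most $9^D$ bad $(k-1)$-boxes. Take the first link that ends in such a box. Remove the stretch from this link through the last link that ends in the same box. The stretch has net displacement at most $2L_{k-1}$. Repeat on the remainder of the chain.

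At most $9^D$ stretches are removed, and the induction hypothesis applies to the at most $9^D+1$ pieces that are left. The total displacement is at most

$$\nu_{k-1}\Delta+(c_*-1)L_{k-1}\le2L_k.\tag{S5}$$

The supposition always holds. Otherwise, stop the chain at its first point beyond distance $3L_k$. That point is within $4L_k$, so the stopped chain contradicts Eq. (S5).

A general chain meets at most $\Delta/L_k+2$ layers. A step between layers is slow or is shorter than $L_{k-1}$. Adding the contributions gives

$$\nu_{k-1}\Delta+c_*L_{k-1}(\Delta/L_k+2)\le\nu_k\Delta+L_k.\qquad\square$$

**Lemma 3.** *Let $\varepsilon=(\lambda t)^3L_*^{2D-\eta}$. By taking $c_0$ large, $\varepsilon$ can be made smaller than any given constant. For such $c_0$, the indicator that a given $k_*$-box is bad has norm $\|\cdot\|_w\le C\varepsilon$.*

*Proof.* Put $\alpha=2D+3-\eta$ and $q_k=(\lambda/v)^3L_k^\alpha$, so that $q_{k_*}=\varepsilon$.

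*(i) Smallness.* Let $\Theta=4(D+1+\eta)$. We claim that

$$\max_k\,q_k\mu_k^{\Theta}\to0\quad\text{as }c_0\to\infty,\tag{S6}$$

uniformly in $t,g,\kappa$. There are three cases.

- If $\alpha<0$, use $\mu_k\le1+\log_2L_k$. The maximum is at most $C(\lambda t/L_*)^3\le Cc_0^{-3}$.
- If $\alpha>0$, use $\mu_k\le1+\log_2(L_*/L_k)$. The maximum is at most $C(\lambda t)^3L_*^{-3z}\le Cc_0^{-3z}$.
- If $\alpha=0$, the maximum is at most $(\lambda t/L_*)^3(1+\log_2L_*)^\Theta$. Here $\Theta/3<4D+6$, so the logarithm included in $\rho$ makes this tend to zero.

*(ii) Weights.* Let $\ell\in[L_{k-1},L_k)$ be a power of two. Links with length in $[\ell,2\ell)$ have a delay below $2\ell/v\le\ell/(32v_0)$, so Eq. (7) applies with cubes of side $\ell$.

A $k$-box spans $(L_k/\ell)^D$ such cubes and at most $2L_k/(v\delta)$ time steps. The sum of $\delta\times$(delay) over the possible delays is at most $(2\ell/v)^2$. The links of these lengths that end in the box therefore have total weight at most

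$$Cg^2\,\frac{L_k}{v}\Big(\frac{\ell}{v}\Big)^2\Big(\frac{L_k}{\ell}\Big)^D\kappa\,\ell^{2D-\eta}=Cq_k\Big(\frac{L_k}{\ell}\Big)^{\eta-D-2}.$$

There are $\log_2K_k$ values of $\ell$. The level-$k$ links that end in the box thus have total weight at most $\epsilon_k:=C_0K_k^\eta q_k$, with a constant $C_0$.

*(iii) Recursion.* Let $y_1,y_2,\dots$ be indicators that depend on disjoint sets of links, with $\sum_j\|y_j\|_w\le x\le1$. Their elementary symmetric polynomials $\mathsf e_q$ have norm at most $x^q/q!$. Inclusion-exclusion gives

$$\mathbf 1\Big[\sum_j y_j\ge1\Big]=\sum_{q\ge1}(-1)^{q-1}\mathsf e_q,\qquad \mathbf 1\Big[\sum_j y_j\ge2\Big]=\sum_{q\ge2}(-1)^q(q-1)\mathsf e_q.$$

These two indicators have norms at most $2x$ and $x^2$, respectively.

Let $p_k$ be the largest norm of the indicator of a bad $k$-box, with $p_0=0$. The two ways of being bad depend on disjoint sets of links, and $y\vee y'=y+y'-yy'$. Hence

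$$p_k\le2\epsilon_k+3\big(K_k^{D+1}p_{k-1}\big)^2,\tag{S7}$$

provided that $\epsilon_k\le1$ and $K_k^{D+1}p_{k-1}\le1$.

By Eqs. (S4) and (S6), for large $c_0$ we have $\epsilon_k\le1$ for all $k\geq1$, and

$$27K_k^{2D+2}K_{k-1}^\eta\epsilon_{k-1}\le1\qquad(k\ge2).$$

Moreover, $q_{k-1}\le K_k^\eta q_k$ gives $\epsilon_{k-1}\le K_{k-1}^\eta\epsilon_k$. If $p_{k-1}\le3\epsilon_{k-1}$, the provisos hold and the last term of Eq. (S7) is at most $\epsilon_k$. So $p_k\le3\epsilon_k$ by induction. Finally, $K_{k_*}\le C$ gives $\epsilon_{k_*}\le C\varepsilon$. $\square$

### D. Summation at the largest scale

The $k_*$-boxes span the whole time interval. We call them *cells* and label them by spatial cubes $b$ of side $L_*$.

A *bond* is an ordered pair $o=(b,b')$ of cells. If $b=b'$, the bond is *active* when the cell is bad. If $b\ne b'$, it is active when an open long link runs from $b$ to $b'$. The corresponding indicators $y_o$ depend on disjoint sets of links.

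By Eq. (7) with $L=L_*$, the long links from $b$ to $b'$ have total weight at most $C\varepsilon F(b,b')$. Together with Lemma 3, this gives

$$\|y_{(b,b')}\|_w\le C\varepsilon F(b,b').\tag{S8}$$

Let $\mathcal X$ and $\mathcal Y$ be the sets of cells that meet $X$ and $Y$. A *bridge* is a nonempty sequence of distinct bonds $(b_1,b_1'),\dots,(b_q,b_q')$ such that

- $|b_{j+1}-b_j'|\le4$ for all $j<q$,
- $b_1$ is within label distance $4$ of $\mathcal Y$, and
- $b_q'$ is within label distance $4$ of $\mathcal X$.

Choose $c$ in Theorem 1 so that $d_{XY}>3L_*$. Then every connecting configuration has a bridge of active bonds. To see this, take a chain from $Y$ to $X$ and mark the links that are long or end in a bad cell. By Lemma 2, each stretch without marked links has displacement less than $3L_*$, so some link is marked. Each marked link belongs to an active bond $(b,b')$, ends in $b'$, and starts within distance $L_*$ of $b$. After erasing loops, these bonds form a bridge.

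We may thus apply Lemma 1 to the indicator $\phi$ that some bridge is active. Write

$$\phi=1-\prod_{\rm bridges}\Big(1-\prod_{o\in{\rm bridge}}y_o\Big)=\sum_{\mathcal B}c_{\mathcal B}\prod_{o\in\mathcal B}y_o,$$

using $y_o^2=y_o$. The coefficient $c_{\mathcal B}$ vanishes unless $\mathcal B$ is a nonempty union of bridges. Möbius inversion gives $|c_{\mathcal B}|\le2^{|\mathcal B|}$.

Call two bonds adjacent if an end of one is within label distance $4$ of an end of the other. Every connected component of a union of bridges contains a bridge. With $f_o=2\|y_o\|_w$, it follows that

$$\|\phi\|_w\le\mathrm e^{\Sigma}-1,\qquad\Sigma=\sum_{\substack{\mathcal B\ \text{connected,}\\ \text{containing a bridge}}}\ \prod_{o\in\mathcal B}f_o .$$

By Eq. (S8), the bonds adjacent to any given bond have total $f$-weight at most $C\varepsilon$, which is below $1/\mathrm e$ for large $c_0$. Let $Z_j$ be the largest total weight of the trees of depth at most $j$ rooted at a bond, with the weight of the root omitted. Then $Z_0=1$ and $Z_{j+1}\le\exp(Z_j/\mathrm e)$, so $Z_j\le\mathrm e$ for all $j$.

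A connected set that contains a bridge is spanned by disjoint trees rooted at the bonds of that bridge. Using Eqs. (S1) and (S8), we obtain for large $c_0$

$$\Sigma\le\sum_{\rm bridges}\ \prod_{o\in{\rm bridge}}\mathrm ef_o\le\sum_{q\ge1}(C\varepsilon)^q\sum_{b\in\mathcal X,\,b'\in\mathcal Y}F(b,b')\le C\varepsilon\sum_{b\in\mathcal X,\,b'\in\mathcal Y}F(b,b').$$

This fixes $c_0$. By Lemma 1 and the trivial bound, the commutator has norm at most $2\min\{1,\mathrm e^\Sigma-1\}\le4\Sigma$.

Each cell of $\mathcal X$ contains at least $\rho^D\ge L_*^D/C$ points of $X_t$, and likewise for $\mathcal Y$. Points $i\in b$ and $j\in b'$ have $d_{ij}\le L_*(1+|b-b'|)$. Therefore

$$\varepsilon F(b,b')\le C(\lambda t)^3\sum_{i\in b\cap X_t}\ \sum_{j\in b'\cap Y_t}d_{ij}^{-\eta}.$$

Summing over the cells and letting $\delta\to0$ proves Theorem 1. $\square$

## II. Harmonic lattice bounds

We prove Eq. (7). Note that $\eta>2D\ge D+1$, so $v_0$ is finite. The propagator obeys $\partial_tW=\mathcal AW$, with $\|\mathcal A_{ij}\|=\|Q_{ij}\|$. For $\ell=1,2,4,\dots$, let $\mathcal A^\ell$ keep only the blocks with $d_{ij}<\ell$, and let $W^\ell$ be its propagator. Write $\tau=t-t'$, and let $1_b$ project onto a cube $b$.

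*Weighted estimate.* We use exponential weights in the manner of Combes and Thomas [19]. Let $f$ be a real function on the lattice with $|f(i)-f(j)|\le d_{ij}/\ell$. The block $(i,j)$ of $\mathrm e^f\mathcal A^\ell\mathrm e^{-f}-\mathcal A$ has norm at most $2(d_{ij}/\ell)\|\mathcal A_{ij}\|$, both for $d_{ij}<\ell$ and for $d_{ij}\ge\ell$. The Schur test bounds the norm of this matrix by $v_0/(M\ell)$. Duhamel's formula around $W$, together with Eq. (3), then gives

$$\|\mathrm e^fW^\ell(t,t')\mathrm e^{-f}\|\le M\mathrm e^{v_0\tau/\ell}.\tag{S9}$$

*Separated cubes.* Let $b,b'$ be cubes of side $L$ at distance $d\ge L$, and let $\tau\le L/(8v_0)$. We show that the Hilbert-Schmidt norm obeys

$$\|1_bW1_{b'}\|_{\rm HS}\le C\kappa\tau L^{D-\eta}F(b,b').\tag{S10}$$

First consider $W^L$. Since $W^1$ is block diagonal,

$$1_bW^L1_{b'}=\sum_{\ell<L}\int_{t'}^t\!\mathrm du\;1_bW^{2\ell}(t,u)\,(\mathcal A^{2\ell}-\mathcal A^\ell)\,W^\ell(u,t')1_{b'}.$$

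Take $f=\mathrm{dist}(\cdot,b)/2\ell$ and $f'=\mathrm{dist}(\cdot,b')/2\ell$. By Eq. (S9),

$$\|1_bW^{2\ell}(t,u)\mathrm e^{f}\|\;\|\mathrm e^{f'}W^\ell(u,t')1_{b'}\|\le M^2\mathrm e^{d/8\ell}.$$

For $d_{ij}<2\ell$ we have $f(i)+f'(j)\ge d/2\ell-1$. Also $\sum_i\mathrm e^{-f(i)}\le CL^D$. Hence

$$\|\mathrm e^{-f}(\mathcal A^{2\ell}-\mathcal A^\ell)\mathrm e^{-f'}\|_{\rm HS}^2\le C\kappa^2\ell^{-2\eta}\,\ell^DL^D\,\mathrm e^{-d/2\ell}.$$

Combining these bounds and summing over the powers of two gives

$$\|1_bW^L1_{b'}\|_{\rm HS}\le C\kappa\tau L^D\sum_\ell\ell^{-\eta}\mathrm e^{-d/8\ell}\le C\kappa\tau L^Dd^{-\eta},$$

which is of the form (S10).

Now expand $W-W^L$ as a Dyson series in $\mathcal A-\mathcal A^L$. For any two cubes $b_1,b_2$ of the tiling, Eqs. (S9) and (2) give

$$\|1_{b_1}W^L1_{b_2}\|\le CF(b_1,b_2),\qquad\|1_{b_1}(\mathcal A-\mathcal A^L)1_{b_2}\|_{\rm HS}\le C\kappa L^{D-\eta}F(b_1,b_2).$$

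By Eq. (S1), the term of order $q\ge1$ contributes at most $C(C\kappa\tau L^{D-\eta})^qF(b,b')/q!$. Since $\kappa\tau L^{D-\eta}\le CL^{D+1-\eta}\le C$, the series sums to a bound of the form (S10).

*Conclusion.* The Cauchy-Schwarz inequality turns Eq. (S10) into

$$\sum_{i\in b,\,j\in b'}\|W_{ij}\|\le C\kappa\tau L^{2D-\eta}F(b,b').$$

For general $b,b'$, subdivide both cubes into cubes of side $\max\{1,L/4\}$. The pairs with $d_{ij}\ge L$ are covered by at most $4^{2D}$ pairs of subcubes, each at distance at least $L/2$. The last estimate applies to these when $\tau\le L/(32v_0)$, which proves Eq. (7). $\square$

## III. Protocols that attain the bounds

Single-qubit rotations take arbitrarily little time, because $h_i$ is unrestricted. We write $Z_X=\sum_{i\in X}\sigma_i^z$.

### A. A collective phase gate

**Lemma 4.** *Let $g\ge\kappa$, $\eta>2D$ and $0<\varphi\le1$. Let $X,Y$ be disjoint nonempty subsets of a cube of side $\ell$. A Hamiltonian (1) that obeys Eqs. (2) and (3) with $M=1$ implements $\mathrm e^{\mathrm i\varphi Z_XZ_Y}$ exactly, acting as the identity on the bosons, in time $8\lambda^{-1}(2\varphi\ell^\eta)^{1/3}$.*

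*Proof.* Put $J=\kappa\ell^{-\eta}$ and $\tau=\lambda^{-1}(2\varphi\ell^\eta)^{1/3}$. Each of the following unitaries, and its inverse, takes time $\tau$:

$$U_X=\mathrm e^{-\mathrm ig\tau\sum_{i\in X}\sigma_i^zx_i},\qquad U_Y=\mathrm e^{-\mathrm ig\tau\sum_{j\in Y}\sigma_j^zx_j},\qquad U_{\rm h}=\mathrm e^{-\mathrm iJ\tau\sum_{i\in X,j\in Y}(x_ix_j+p_ip_j)}.$$

The hopping conserves the boson number. It rotates the uniform modes of $X$ and $Y$ into each other by the angle $\vartheta=J\tau\sqrt{|X||Y|}$. Hence, for $i\in X$ and $j\in Y$,

$$[U_{\rm h}^\dagger x_iU_{\rm h},x_j]=-\mathrm i\,\frac{\sin\vartheta}{\sqrt{|X||Y|}}.$$

With $\tilde U_X=U_{\rm h}^\dagger U_XU_{\rm h}$, the Weyl relations give

$$\tilde U_XU_Y\tilde U_X^\dagger U_Y^\dagger=\exp\Big(\mathrm i\,\frac{g^2\tau^2\sin\vartheta}{\sqrt{|X||Y|}}\,Z_XZ_Y\Big).\tag{S11}$$

This sequence has eight segments. Since $\kappa\le\lambda$ and $\sqrt{|X||Y|}\le\ell^D/2$, we have $\vartheta\le\frac12(2\varphi)^{1/3}\ell^{D-2\eta/3}\le1$. The coefficient in Eq. (S11) is therefore at least $g^2J\tau^3/2=\varphi$. Lowering the force makes it equal to $\varphi$. $\square$

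### B. Proof of Theorem 2

An *encoding* maps a qubit $a_0|0\rangle+a_1|1\rangle$ at any chosen site of a cube, with the other spins in $|0\rangle$, to $a_0|0\cdots0\rangle+a_1|1\cdots1\rangle$. Fix an integer $n_0$ with $n_0^z\ge4$. We claim that, for a cube whose side $L$ is a power of $n_0$, this takes time

$$t_{\rm enc}(L)\le C_1L^z/\lambda,\qquad t_{\rm enc}(1)=0.\tag{S12}$$

For $z=1$, use $O(L)$ layers of nearest-neighbor CNOT gates. Each layer takes time $O(1/\lambda)$ by Lemma 4.

For $z<1$, we follow the recursion of Ref. [8]. Split a cube of side $n_0L$ into subcubes of side $L$, and proceed in three steps.

1. Encode the qubit in its own subcube. In parallel, encode $|+\rangle$ in each of the other subcubes.
2. Apply Lemma 4 with $\varphi=\pi/(4L^{2D})$ between the first subcube and the union of the others. Up to single-qubit rotations, this is a controlled-$Z$ gate from the first encoded qubit to each of the others.
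3. Decode the other subcubes, apply a Hadamard gate to each decoded qubit, and encode them again.

The result is the encoded state on the large cube. Its cost is $t_{\rm enc}(n_0L)\le3t_{\rm enc}(L)+CL^z/\lambda$, which gives Eq. (S12) by induction.

Now let $L$ be the largest power of $n_0$ with $C_1L^z\le\lambda t/5$, or $L=1$ if there is none. Then $L\ge[1+(\lambda t)^{1/z}]/C$. We set $H=0$ during any unused time.

*Case $L>r$.* One cube of side $L$ contains both sites. Encode from $k$, decode to $j$, and apply a Hadamard gate at $j$. On states with all spins other than $k$ in $|0\rangle$, the operator $\sigma_j^x(t)$ acts as $\sigma_k^z$. The commutator with $\sigma_k^x$ has norm $2$.

*Case $L\le r$.* Choose disjoint cubes of side $L$ with corners at $j$ and $k$. Both lie in a cube of side $3r$. Encode the two qubits, apply Lemma 4 to the two cubes for a time of at most $t/2$, and decode. On the invariant subspace where all other spins are in $|0\rangle$, this implements $\mathrm e^{\mathrm i\Phi\sigma_j^z\sigma_k^z}$, with

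$$\Phi=\min\Big\{\frac\pi4,\ \frac12\Big(\frac{\lambda t}{16}\Big)^3\frac{L^{2D}}{(3r)^\eta}\Big\}.$$

Thus $\|[\sigma_j^x(t),\sigma_k^x]\|\ge2\sin2\Phi\ge8\Phi/\pi$, which proves Eq. (9). $\square$

### C. Unstable bosons

Take $X=\{j\}$, $Y=\{k\}$ and $J=\kappa(1+r)^{-\eta}$, with any $\eta>D$. The on-site term $\frac\kappa2(x_jp_j+p_jx_j)$, applied for a time $\tau$, multiplies $x_j$ by $\mathrm e^{\kappa\tau}$. Conjugating $U_X$ with this operation changes the coefficient in Eq. (S11) to

$$\mathrm e^{\kappa\tau}g^2\tau^2\sin(J\tau).$$

At fixed $g$ and $\kappa$, this reaches $\pi/4$ for some $\tau=O(\log r)$. The commutator then has norm $2$ at time $12\tau$.

All blocks of $Q$, including the diagonal ones, satisfy $\|Q_{il}\|\le\kappa(1+d_{il})^{-\eta}$. The Dyson series and Eq. (S1) then give $\|W_{il}(t,t')\|\le C\mathrm e^{C\kappa(t-t')}(1+d_{il})^{-\eta}$, which is the bosonic hypothesis of Ref. [2]. Under that hypothesis alone, the logarithmic cone is therefore optimal. $\square$
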